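\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Optimal regularity of the skeleton selfenergy\\ in Fermi liquid theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
I prove that the skeleton selfenergy of a $d$-dimensional many-fermion system with a smooth, symmetric, strictly convex Fermi surface has $d$ momentum derivatives to all orders of perturbation theory. In order $n$ they are bounded by a constant times $(\log\be)^{n-1}$, where $\be$ is the inverse temperature. The number $d$ is optimal. For $d\ge3$, and in the absence of two-particle umklapp, the restriction to the Fermi surface has $d+1$ derivatives, bounded by a constant times $(\log\be)^n$. This verifies, to all orders, the second regularity condition in Salmhofer's definition of a Fermi liquid. Earlier bounds stopped below three derivatives in every dimension.
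\end{abstract}

\section{Introduction}

In this paper I determine how many momentum derivatives of the skeleton selfenergy stay bounded, up to logarithms, as the temperature goes to zero. In $d\ge2$ spatial dimensions the answer is $d$. I prove the upper bound for every graph, and I show that the next derivative grows like $\be$ in second order. Along the Fermi surface the selfenergy is smoother: for $d\ge3$, and under a standard restriction on the filling, it has $d+1$ tangential derivatives. In three dimensions one thus gets three derivatives in arbitrary directions and four along the surface.

Salmhofer \cite{S} defined an equilibrium Fermi liquid by the convergence of the skeleton expansion for small $|\lambda|\log\be$, where $\lambda$ is the coupling constant, together with two regularity conditions. The first is a bound on two derivatives of the selfenergy. He proved it to all orders. The second is a bound on more than $d$ derivatives along the Fermi surface. It is trivial for a rotation invariant model. For $d=2$ it follows, in perturbation theory, from the work of Feldman, Salmhofer and Trubowitz \cite{FST1,FST2,FST3}. For nonspherical surfaces in $d\ge3$ it was left open.

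The highest differentiability to all orders that I know of is that of Theorem 1.1 in \cite{FST3}. There the counterterm that fixes the Fermi surface is shown to be $C^{2,h}$ for all $h<\frac12$ if $d=2$. For $d\ge3$, counterterm and selfenergy are shown to be $C^{2,h}$ for some $h>0$. This suffices for the inversion theorem of \cite{FST4}. Higher derivatives were obtained only for the RPA part of the counterterm in $d=2$ (Theorem 1.3 of \cite{FST2}). The nonperturbative constructions in two dimensions \cite{DR,FKT,BGM} concern at most two derivatives. Calculations in low orders find nonanalytic terms of degree $d$ \cite{CM,CMM}, which suggests that the bounds should improve with the dimension.

The gain from overlapping loops, on which \cite{S} and \cite{FST3} are based, is the same for all $d\ge3$. I work in position space instead. There the propagator is an oscillating factor times an amplitude of size $|x|^{-(d-1)/2}$, and a long line carries the Fermi momentum whose velocity is parallel to the line. The amplitudes alone give $(d+1)/2$ derivatives. Momentum conservation then restricts the directions of the lines. A cut between the two external vertices consists of an odd number of lines, and I show that for this reason the restriction always has rank at least $d-1$. This gives the remaining $(d-1)/2$ derivatives. For tangential derivatives I find further, independent restrictions, unless the graph looks like a ladder on large scales. In that case momentum conservation aligns the graph with the normal to the Fermi surface.

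Several ingredients are taken from earlier work. The spatial decay of the propagator was used for power counting in three dimensions by Magnen and Rivasseau \cite{MR}, and by these authors and Disertori \cite{DMR}. The cluster bookkeeping is that of \cite{GN}. Fixing the momentum of a line of length $r$ to accuracy $r^{-1/2}$ corresponds to the sectors of \cite{FMRT}. The idea of looking for a second gain, and of classifying the graphs that have none, is from \cite{FST3}.

Like the regularity theorems of \cite{S}, my results hold order by order. I do not prove convergence. I also assume that the dispersion relation and the interaction are smooth.

Section \ref{s2} specifies the models. In Section \ref{s3} I bound a graph by the volume of a set of vertex configurations. Section \ref{s4} contains the power counting and the gain from an odd cut. In Section \ref{s5} I prove the tangential volume bound, and state and prove the regularity theorems. The asymptotics of the propagator and the lower bounds are derived in the appendices.

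\section{Many-fermion systems}\label{s2}

\subsection{The models}

Let $d\ge2$, $\be\ge2$ and $\cB=\bR^d/2\pi\bZ^d$. For $k\in\bR^d$, let $\|k\|$ be the distance from $k$ to $2\pi\bZ^d$. The Matsubara frequencies are the odd multiples of $\pi/\be$. The infinite-volume propagator is
\begin{equation}
G(\om,x)=\int_\cB\frac{d^dk}{(2\pi)^d}\,\frac{e^{ik\cdot x}}{i\om-E(k)},\qquad x\in\bZ^d .
\end{equation}
I use the class of models of \cite{S}, Section 2.3, with smooth data.
\begin{itemize}
\item[(H1)] $E\in C^\infty(\cB,\bR)$ is even. Its zero set is the injective image in $\cB$ of a closed convex hypersurface $S=-S\subset\bR^d$ of strictly positive curvature. Moreover, $\nabla E\ne0$ on $S$, and $E<0$ inside $S$.
\item[(H2)] The interaction $\hat v(k_0,k)$ has bounded continuous derivatives $\del_{k_0}^j\del_k^\gamma\hat v$ on $\bR\times\cB$, for $j\le2$ and all $\gamma$.
\end{itemize}
The sign of $E$ inside $S$ is only a convention. For the tangential bounds, and only for these, I also need the filling restriction
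\begin{itemize}
\item[(F)] No nonzero vector of $2\pi\bZ^d$ is a sum of four points of $S$.
\end{itemize}
It follows from hypothesis (H5) of \cite{FST2}. The Hubbard model at small filling satisfies all three conditions.

Let
\begin{equation}
h(x)=\max_{k\in S}k\cdot x,\qquad \ka(x)=\nabla h(x),\qquad H(x)=\nabla^2h(x).
\end{equation}
The function $h$ is even, homogeneous of degree one, and smooth for $x\ne0$. The vector $\ka(x)$ is the point of $S$ with outer normal $x/|x|$, and $\ka$ is an odd diffeomorphism from the unit sphere to $S$. The matrix $H(x)$ is even in $x$, annihilates $x$, and has eigenvalues comparable to $|x|^{-1}$ on $x^\perp$.

\subsection{The skeleton selfenergy}

Let $\Ga$ be a graph with $n\ge2$ four-legged vertices, $2n-1$ lines, and two external legs attached to vertices $o$ and $o'$. Joining the external legs gives a graph $\hat\Ga$. For a nonempty proper subset $U$ of the vertices, let $\del U$ be the set of lines of $\Ga$ with exactly one end in $U$, and let $\deg U$ be the number of such lines in $\hat\Ga$. This number is even. Hence
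\begin{equation}\label{odd}
|\del U|\ \text{ is odd if $U$ contains exactly one of $o,o'$.}
\end{equation}
$\Ga$ is a \emph{skeleton graph} if $\deg U\ge4$ for all $U$. Then $o\ne o'$, no line joins a vertex to itself, and $\Ga$ stays connected when any two lines are removed.

The value $\Si_\Ga(p_0,p)$ is the product of the propagators $(i\om_l-E(k_l))^{-1}$ and of one factor $\hat v$ per vertex, integrated over the $n$ loops with the measure $\be^{-1}\sum_\om\int d^dk/(2\pi)^d$. The coefficient $\Si_n$ of $\lambda^n$ in the skeleton selfenergy is a finite linear combination of these values, with coefficients independent of $\be$. I leave out the first order, where all derivatives act on $\hat v$. As in \cite{S}, $\del_0$ is the difference quotient in $p_0$ with step $2\pi/\be$, and $\del^\alpha=\del_0^{\alpha_0}\del_1^{\alpha_1}\cdots\del_d^{\alpha_d}$.

Definition 1 of \cite{S} requires bounds that are uniform for small $|\lambda|\log\be$. In perturbation theory this means a bound $C_n(\log\be)^n$ for
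\begin{itemize}
\item[(1)] the second derivatives of $\Si_n$, and
\item[(2)] $k_0>d$ derivatives of the restriction of $\Si_n$ to $S$.
\end{itemize}
From now on $\Ga$ is a fixed skeleton graph. Constants $c,C$ may depend on $n$, on the model, and on the orders of derivatives and decay exponents. They never depend on $\be$, on $(p_0,p)$, or on the scales introduced below.

\section{Skeleton graphs in position space}\label{s3}

\subsection{The scale decomposition}

Put
\begin{equation}
w_N(\om,r)=(1+|\om|)^{-1}\bigl(1+r\min\{|\om|,1\}\bigr)^{-N}.
\end{equation}
The following lemma is proven in Appendix \ref{aA}.

\begin{lemma}\label{prop}
Let $\xi\in\bZ^d$. There are smooth functions $G_\pm(\om,x)$ of $\om\in\bR\setminus\{0\}$ and $x\in\bR^d$, $|x|\ge1$, such that at lattice points $x\neq0$
\begin{equation}\label{dec}
G(\om,x+\xi)=e^{ih(x)}G_+(\om,x)+e^{-ih(x)}G_-(\om,x),
\end{equation}
and such that for $j\in\{0,1\}$ and all $\gamma$ and $N$
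\begin{equation}\label{sym}
|\del_\om^j\del_x^\gamma G_\pm(\om,x)|\le C\,|x|^{j-\frac{d-1}2-|\gamma|}\,w_N(\om,|x|).
\end{equation}
The constant grows at most polynomially in $|\xi|$.
\end{lemma}

Changing $\xi$ by a unit vector gives the corresponding bounds at $x=0$.

A \emph{configuration} $x$ assigns positions to the vertices, modulo a common translation. Let $x_l$ be the vector of the line $l$, and $X$ the vector from $o$ to $o'$. Expand each factor $\hat v$ in a Fourier series in its spatial argument. For fixed Fourier indices $y_1,\dots,y_n$ and fixed frequencies, the spatial integral in $\Si_\Ga$ is
\begin{equation}\label{xsum}
e^{ip\cdot\xi_0}\sum_xe^{-ip\cdot X}\prod_lG(\om_l,x_l+\xi_l).
\end{equation}
Here the sum is over lattice configurations, and the $\xi$'s are linear in the $y_i$. By (H2), the Fourier coefficients and their first two frequency derivatives decay faster than any power of $|y_i|$. All estimates below are polynomial in the $\xi$'s. I may therefore fix the $y_i$ and drop the factor $e^{ip\cdot\xi_0}$.

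Call the numbers $1,2,4,\dots$ dyadic. Let $1=\sum_r\varphi_r$ be a smooth dyadic partition of unity on $\bR^d$. Here $\varphi_1$ is supported in $|x|\le2$, and for $r\ge2$, $\varphi_r(x)=\varphi(x/r)$ is supported in $r/2\le|x|\le2r$. Insert it on every line, so that $l$ gets a \emph{scale} $r_l$. If $r_l\ge2$, choose one term of (\ref{dec}), with sign $s_l=\pm1$. If $r_l=1$, put $s_l=0$ and interpolate the finitely many lattice values smoothly. Then $\Si_\Ga$ splits into terms $\Si^{r,s}$, in which (\ref{xsum}) is replaced by
\begin{equation}\label{osc}
\sum_xe^{i\Phi(x)}\prod_lb_l(\om_l,x_l),\qquad \Phi(x)=\sum_ls_lh(x_l)-p\cdot X .
\end{equation}
The amplitudes $b_l$ obey (\ref{sym}) with $|x|$ replaced by $r_l$.

Fix $r$ and $s$. For $0\le j\le3$, let $\Om_j$ be the set of real configurations with
\begin{equation}
|x_l|\le2^{j+1}r_l\ \text{ for all }l,\qquad |x_l|\ge2^{-j-1}r_l\ \text{ if }r_l\ge2 .
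\end{equation}
The summand in (\ref{osc}) is supported in $\Om_0$, which I assume to be nonempty. A displacement that changes every $x_l$ by at most $r_l/16$ maps $\Om_j$ into $\Om_{j+1}$.

For dyadic $t$, let $\Ga_t$ be the graph obtained by contracting all lines with $r_l<t$. Its vertices, regarded as sets of vertices of $\Ga$, are called \emph{clusters}. Let $T$ be a spanning tree chosen greedily in the order of increasing scale. For every $t$, the lines of $T$ with $r_l<t$ then span the clusters of $\Ga_t$. Put
\begin{equation}
R=\max\{r_l: l\text{ on the path in $T$ from $o$ to $o'$}\},\qquad D=\max_{l\in T}r_l .
\end{equation}
Thus $o$ and $o'$ lie in different clusters of $\Ga_t$ exactly if $t\le R$. The $x_l$ with $l\in T$ are coordinates on configuration space. Every other $x_{l'}$ is a signed sum of coordinates with $r_l\le r_{l'}$, and $X$ is a signed sum of coordinates with $r_l\le R$. By the triangle inequality, $r_{l'}$ is at most $4n$ times the largest scale occurring in its sum. So $r_{l'}\le4nD$, and the scales on $T$ determine all the others up to boundedly many choices.

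With $a=(d+1)/2$, define
\begin{equation}\label{Pdef}
V=\prod_{l\in T}r_l^d,\qquad
\cP=V\prod_lr_l^{-\frac{d-1}2}\prod_{l\notin T}r_l^{-1}=\prod_lr_l^{-a}\prod_{l\in T}r_l^{2a}.
\end{equation}
Clearly $\vol\Om_j\le CV$.

\subsection{Momentum conservation}

Let $r(U)=\min_{l\in\del U}r_l$, and let $F_U(x)$ be the gradient of $\Phi$ with respect to a translation of $U$. Then
\begin{equation}
F_U(x)=\sum_{l\in\del U}\pm s_l\,\ka(x_l)\ \ (\pm\,p),
\end{equation}
where $p$ occurs if $U$ contains exactly one of $o,o'$. This is the total momentum entering $U$. For $q\ge1$ put
\begin{equation}
\cX(q)=\{x\in\Om_1:\ \|F_U(x)\|\le q\,r(U)^{-1/2}\text{ for all }U\}.
\end{equation}
Call a function $g$ \emph{admissible} if $|\del^\gamma g(X)|\le C_\gamma R^{-|\gamma|/2}$ for $|X|\le4nR$ and all $\gamma$. Let $\Si^{r,s}[g]$ be the result of inserting $g(X)$ in (\ref{osc}). Let $\cX(q,g)$ be the part of $\cX(q)$ in which $X$ is within $\sqrt R/16$ of the support of $g$.

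\begin{proposition}\label{loc}
For admissible $g$, $j\le2$ and all $N$,
\begin{equation}
|\del_0^j\Si^{r,s}[g](p_0,p)|\le C\,D^j\Bigl(1+\frac D\be\Bigr)^{-N}
\sum_{q\ \mathrm{dyadic}}q^{-N}\;\cP\,\frac{\vol\cX(q,g)}V .
\end{equation}
\end{proposition}

\begin{proof}
First fix the frequencies. Take a smooth function $\psi$ of integral one, supported in the ball of radius $1/(16n)$, and insert
\[
1=\int\prod_{l\in T}dz_l\;r_l^{-d/2}\,\psi\bigl((x_l-z_l)/\sqrt{r_l}\bigr)
\]
in the sum over $x$. Only configurations $z\in\Om_1$ contribute, and $X(z)$ must be within $\sqrt R/16$ of the support of $g$. For each $z$ the sum has at most $C\prod_{l\in T}r_l^{d/2}$ terms.

Use the variables $(x_l-z_l)/\sqrt{r_l}$, $l\in T$. The vector $x_{l'}$ depends only on those with $r_l\le r_{l'}$. Therefore a derivative of order $m\ge2$ of $s_{l'}h(x_{l'})$ is $O(r_{l'}^{1-m/2})=O(1)$. So the remainder in the first order Taylor expansion of $\Phi$ at $z$ has bounded derivatives of all orders. The same holds for $g(X)$, and for $b_l$ divided by its bound. Repeated summation by parts in one component of one coordinate now gives a factor
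\[
C\bigl(1+\max_{l\in T}\sqrt{r_l}\,\|\nabla_l\Phi(z)\|\bigr)^{-N}.
\]
Since $F_U=\sum_{l\in T\cap\del U}\pm\nabla_l\Phi$, the configuration $z$ lies in $\cX(q)$ as soon as $q$ exceeds $n$ times the maximum. Hence the sum over $x$ is bounded by
\begin{equation}
C\prod_lr_l^{-\frac{d-1}2}w_{N+2}(\om_l,r_l)\ \sum_qq^{-N}\vol\cX(q,g).
\end{equation}

Next let $j=0$, and sum over the frequencies of the lines outside $T$. Since $|\om_l|\ge\pi/\be$, I can extract $(1+D/\be)^{-N}$ from the weights and keep $w_2$ on every line. The sum $\be^{-1}\sum_\om(1+r\min\{|\om|,1\})^{-2}$ over any unit interval is at most $C/r$. Thus
\begin{equation}\label{freq}
\be^{-n}\sum_\om\prod_lw_2(\om_l,r_l)\le C\prod_{l\notin T}r_l^{-1}\int_{\bR^n}d\om\prod_l(1+|\om_l|)^{-1}.
\end{equation}
To bound the integral, let $\theta_l$ be the fraction of all spanning trees that do not contain $l$. Then $0<\theta_l<1$. The integrand is the geometric mean, over all spanning trees $T'$, of $\prod_{l\notin T'}(1+|\om_l|)^{-1/\theta_l}$. Each of these products has a finite integral that is independent of $p_0$. H\"older's inequality completes the case $j=0$.

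For $j=1,2$, choose $j$ paths from $o$ to $o'$ without common lines, which is possible by Menger's theorem. Route one shift of $p_0$ through each path. A shift changes $w_N$ by a bounded factor. By the product rule, each difference acts on an interaction, which costs a constant, or on one amplitude. By (\ref{sym}), a difference on $b_l$ multiplies its bound by at most
\[
C\,r_l+C\,\be\,\mathbf 1(|\om_l|=\pi/\be).
\]
The first term is at most $CD$. Let $I$ be the set of lines on which the second term is taken. Since $|I|\le2$, there is a spanning tree $T'\supset T\setminus I$ that avoids $I$. Use $T'$ in place of $T$ in (\ref{freq}). Each line of $I$ then contributes a constant, and the factors $r_l^{-1}$ appear for $l\notin T'\cup I$. These are all but $|I|$ of the lines outside $T$, so the loss is at most $(4nD)^{|I|}$.
\end{proof}

\section{Power counting}\label{s4}

\subsection{The tree bound}

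Call $\Ga_t$ \emph{regular} if all its clusters have degree four. The graph $\Ga_1=\Ga$ is regular.

\begin{lemma}\label{tree}
Let $m$ be the number of dyadic $t\le R$ for which $\Ga_t$ is not regular. Then
\begin{equation}
\cP\le R^{-a}\,(R/D)^{2a}\,2^{-am}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Pdef}), $\log_2\cP=-a\sum_{t\ge2}e_t$, where $t$ is dyadic and
\[
e_t=|\{l:r_l\ge t\}|-2\,|\{l\in T:r_l\ge t\}| .
\]
For $t>D$, $e_t\ge0$. For $t\le D$, there are $n_t\ge2$ clusters, and the second set has $n_t-1$ elements. All degrees are even and at least four. So at least $2n_t$ lines of $\hat\Ga$ join different clusters, and at least $2n_t+1$ do if $\Ga_t$ is not regular. The line made of the external legs is one of them exactly if $t\le R$. Thus $e_t\ge1$, and $e_t\ge2$ if $t>R$ or if $\Ga_t$ is not regular.
\end{proof}

\subsection{The gain from an odd cut}

All volumes will be estimated by moving clusters, with the help of the following observation.

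\begin{lemma}\label{avg}
Let $Z\subset\bR^m$ be a product of balls centred at zero, and let $z\in Z$ act on configurations by a displacement that is linear in $z$. Let $\cX$ be a bounded measurable set. Assume that for every $x\in\cX$, the $z$ with $x+z\in\cX$ fill at most a fraction $\delta$ of $Z$. Then $\vol\cX\le2^m\delta\,\vol(\cX+Z)$.
\end{lemma}

\begin{proof}
The integral over $x$ of $|\{z\in Z/2:x+z\in\cX\}|$ equals $2^{-m}|Z|\vol\cX$. The integrand vanishes outside $\cX+Z$. If it does not vanish, apply the hypothesis at one of the points $x+z\in\cX$. This bounds it by $\delta|Z|$.
\end{proof}

Fix a large power of two $\La\ge512n$, depending only on $n$ and $S$. Call a dyadic number $t$ a \emph{gap} if no scale lies in $[t/\La,t)$. The number $1$ is a gap, and at most $2n\log_2\La$ dyadic numbers are not. For every dyadic $t$ there is a gap in $[\La^{-2n}t,t]$. If $t$ is a gap, then throughout $\Om_3$
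\begin{equation}\label{diam}
\text{every cluster of $\Ga_t$ has diameter at most }16n\,t/\La\le t/32 .
\end{equation}
In particular, if $t\ge2$, every line with $r_l\ge t$ joins different clusters.

\begin{lemma}\label{cut}
Let $t$ be a gap with $2\le t\le R$, and let $A$ be the cluster of $o$, or of $o'$, in $\Ga_t$. There are a set $B$ disjoint from $A$ and a line $\ell$ from $A$ to $B$ with the following property. If $B$ is translated by $r(B)\zeta$, then the matrix $\del F_A/\del\zeta$, compressed to $x_\ell^\perp$, has an inverse of norm at most $C$ everywhere in $\Om_2$. Moreover, for all $\ep>0$,
\begin{equation}\label{cutvol}
\vol\{x\in\Om_2:\|F_A(x)\|\le\ep\}\le C\,\ep^{d-1}V .
\end{equation}
\end{lemma}

\begin{proof}
For $l\in\del A$, let $\tau(l)\ge t$ be the largest gap not exceeding $r_l$. Let $B(l)$ be the cluster of $\Ga_{\tau(l)}$ that contains the outer end of $l$. It is disjoint from $A$. Sort $\del A$ into classes according to the pair $(\tau(l),B(l))$. By (\ref{odd}), some class $(\tau,B)$ has an odd number of members. Let $\ell$ be one of them.

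Let $l$ be any line from $A$ to $B$. With both lines oriented away from $A$, (\ref{diam}) gives
\begin{equation}\label{par}
|x_l-x_\ell|\le32n\,r_\ell/\La .
\end{equation}
Applied at a point of $\Om_0$, this shows that $r_l$ and $r_\ell$ differ by at most a factor $8$. So no gap separates them, and $l$ is in the class of $\ell$. The number of lines from $A$ to $B$ is therefore odd, and so is the sum $\sigma$ of their signs $s_l$. By (\ref{par}),
\[
\frac{\del F_A}{\del\zeta}=-r(B)\sum_{l:A\to B}s_lH(x_l)
=-r(B)\Bigl(\sigma H(x_\ell)+O\bigl(\tfrac{1}{\La r_\ell}\bigr)\Bigr),
\]
with an error constant independent of $\La$. Since $|\sigma|\ge1$ and $r(B)\ge\tau\ge\La^{-2n}r_\ell$, the first statement holds if $\La$ is large enough.

Now fix $x\in\Om_2$. The function $F_A$ and its first two derivatives in $\zeta$ are bounded, because every line that moves has scale at least $r(B)$. Restrict $\zeta$ to a ball of small fixed radius, and split it into $\zeta_\parallel$ and $\zeta_\perp$ relative to $x_\ell$. For each $\zeta_\parallel$, the projection of $F_A$ to $x_\ell^\perp$ is then an injective function of $\zeta_\perp$, with Jacobian at least $c$ in absolute value. The condition $\|F_A\|\le\ep$ confines its values to a set of measure $C\ep^{d-1}$. So the condition holds on at most a fraction $C\ep^{d-1}$ of the ball, and Lemma \ref{avg} gives (\ref{cutvol}).
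\end{proof}

\begin{corollary}\label{first}
$\vol\cX(q)\le Cq^{d-1}R^{-(d-1)/2}\,V$. Consequently
\begin{equation}\label{V1}
\cP\,\frac{\vol\cX(q)}V\le C\,q^{d-1}R^{-d}\,(R/D)^{d+1}.
\end{equation}
\end{corollary}

\begin{proof}
Take a gap $t\in[\La^{-2n}R,R]$. If $t=1$, then $R$ is bounded and the first claim is trivial. Otherwise use (\ref{cutvol}) with $\ep=qt^{-1/2}$. Lemma \ref{tree} then gives (\ref{V1}).
\end{proof}

\section{Regularity of the selfenergy}\label{s5}

\subsection{The tangential volume bound}

In this subsection (F) is assumed. Let $\angle(x,y)\in[0,\pi/2]$ be the angle between the straight lines $\bR x$ and $\bR y$.

\begin{lemma}\label{four}
Let $k_1,\dots,k_4\in S$ have outer normals $\nu_1,\dots,\nu_4$, and let $\|k_1+\dots+k_4\|\le\ep$. Then
\begin{equation}
\angle(\nu_3,\nu_4)\le C\bigl(\angle(\nu_1,\nu_2)+\sqrt\ep\,\bigr).
\end{equation}
\end{lemma}

\begin{proof}
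I may assume that $\ep$ is small. By (F) and compactness, $|k_1+\dots+k_4|\le\ep$. The angle $\angle(\nu_i,\nu_j)$ is comparable to $\min_\pm|k_i\pm k_j|$. Put $\delta=\angle(\nu_1,\nu_2)$. If $|k_1+k_2|\le C\delta$, then $|k_3+k_4|\le C\delta+\ep$, and the claim follows. Otherwise $|k_1-k_2|\le C\delta$. By positive curvature, $\nu_1\cdot(k_1-k)$ is comparable to $|k_1-k|^2$ for $k\in S$. Apply this to $k=-k_3,-k_4,k_2$ in
\[
\nu_1\cdot(k_1+k_3)+\nu_1\cdot(k_1+k_4)\le\nu_1\cdot(k_1-k_2)+\ep .
\]
It shows that $k_3$ and $k_4$ are both within $C(\delta+\sqrt\ep)$ of $-k_1$.
\end{proof}

Let $p\in S$ have the unit normal $\nu$, and let $X_\perp=X-(X\cdot\nu)\nu$. A tangential derivative produces a factor $X_\perp$ rather than $X$.

\begin{proposition}\label{tang}
Let $d\ge3$, $L\ge\frac12$, and $\cX=\{x\in\cX(q):|X_\perp|\ge L\}$. Then
\begin{equation}\label{V2}
\cP\,\frac{\vol\cX}V\le C\,q^{3d}\,L^{-d-1}.
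\end{equation}
\end{proposition}

\begin{proof}
Assume that $\cX$ is nonempty, so that $L\le4nR$. I choose a small constant $\eta_1$, then a small $\eta_2\le\eta_1/(4n)$, and then a large $C_0$. The letter $K$ denotes constants that are independent of these three.

If $L\le C_0qR^{3/4}$, then $R^{-d}\le C(q/L)^{4d/3}$. Since $4d/3\ge d+1$, (\ref{V1}) implies (\ref{V2}). So let
\begin{equation}\label{big}
L>C_0\,q\,R^{3/4}.
\end{equation}
In particular, $L$ and $R$ are large. Let $t$ be the largest gap such that $t\le\eta_2L$ and $\Ga_t$ is regular. At the gaps in $(t,\eta_2L]$ the contracted graph is not regular, and $\eta_2L<R$. Lemma \ref{tree} therefore gives
\begin{equation}\label{Pt}
\cP\le C\,R^{-a}(R/D)^{d+1}(t/L)^a .
\end{equation}
For the rest of the proof, clusters are those of $\Ga_t$ unless I say otherwise. Two clusters are neighbours if a line of $\Ga$ joins them, and the line is \emph{single} if no other line of $\Ga$ joins the same two clusters. Let $A$ and $A'$ be the clusters of $o$ and $o'$.

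\medskip\noindent
\emph{Case 1: a short single line.} Suppose that a single line $\ell'$ joins clusters $U$ and $W$, and that
\[
r_{\ell'}\le\min\{2\La^{2n}\,r(W),\ \eta_1R\}.
\]
I claim that
\begin{equation}\label{c1}
\vol\cX\le C\,q^{2(d-1)}(Rt)^{-(d-1)/2}\,V .
\end{equation}
For $t=1$ this is Corollary \ref{first}. For $t\ge2$, let $A^*$ be the cluster of $o$ at a gap $t^*\in[\La^{-2n}R,R]$, and let $B,\ell$ be given by Lemma \ref{cut} for $A^*$. Starting from $x\in\cX$, translate $B$ by $r(B)\zeta$ and $W$ by $r(W)\zeta'$. Project $F_{A^*}$ to $x_\ell^\perp$ and $F_U$ to $x_{\ell'}^\perp$, and consider the Jacobi matrix of this pair with respect to $\zeta_\perp\in x_\ell^\perp$ and $\zeta'_\perp\in x_{\ell'}^\perp$.

All its entries, and all second derivatives, are bounded by $K$. Both diagonal blocks have inverses bounded by $K$. For the first this is Lemma \ref{cut}, and the second is $\pm r(W)H(x_{\ell'})$. The block $\del F_{A^*}/\del\zeta'$ is bounded by $Kr(W)/t^*\le K\eta_1$. So for small $\eta_1$ the whole matrix has a bounded inverse. On $\cX$, $\|F_{A^*}\|\le KqR^{-1/2}$ and $\|F_U\|\le qt^{-1/2}$. The last paragraph of the proof of Lemma \ref{cut}, with $2(d-1)$ variables, gives (\ref{c1}).

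By (\ref{Pt}) and (\ref{c1}), the left side of (\ref{V2}) is at most
\[
Cq^{2(d-1)}R^{-d}\,t\,L^{-a}\le Cq^{2(d-1)}L^{-(3d-1)/2},
\]
which suffices for $d\ge3$.

\medskip
From now on I assume that Case 1 does not apply. Then $t$ is the largest gap not exceeding $\eta_2L$. Indeed, suppose that the next gap $t'$ satisfies $t'\le\eta_2L$. Since $t'\le2\La^{2n}t$, a single line of scale less than $t'$ would fall under Case 1. So there is no such line. If a cluster of $\Ga_{t'}$ consists of $m$ clusters of $\Ga_t$, at least $2(m-1)$ lines therefore run between these, and its degree is at most $4m-4(m-1)=4$. Thus $\Ga_{t'}$ is regular, contrary to the choice of $t$. It follows that
\begin{equation}
cL\le t\le\eta_2L,\qquad t\ge2 .
\end{equation}

\medskip\noindent
\emph{Case 2: a distant single line.} Suppose that a single line $\ell'$ joins $U$ and $W$, where $W$ is neither $A$ nor a neighbour of $A$. (The same argument applies with $A'$ in place of $A$.) Put $\ep=qt^{-1/2}$ and translate $W$ by $z$, $|z|\le t/16$. This does not change $F_A$. In $F_U$ it changes only the term $\pm\ka(x_{\ell'})$. The condition $\|F_U\|\le\ep$ thus confines $x_{\ell'}$ to boundedly many cones of aperture $C\ep$. These fill at most a fraction $C(\ep D/t)^{d-1}$ of the ball. Lemma \ref{avg}, followed by (\ref{cutvol}), gives
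\[
\vol\cX\le C\,(\ep D/t)^{d-1}\ep^{d-1}V .
\]
By (\ref{Pt}) and (\ref{big}), the left side of (\ref{V2}) is at most
\[
Cq^{2(d-1)}R^{(d-3)/2}L^{-2(d-1)}\le Cq^{2(d-1)}L^{-4d/3}.
\]

\medskip
I now classify the remaining graphs. Three lines of $\Ga$ leave each of $A$ and $A'$, and four leave every other cluster. Call $\Ga_t$ a \emph{ladder} if it consists of one line $\ell_0$ from $A$ to $A'$ and a chain of double lines from $A$ to $A'$. If there are only two clusters, $\Ga_t$ is a ladder.

If there are more, no two clusters are joined by three or more lines of $\hat\Ga$, because their union would have degree at most two. By parity, $A$ and $A'$ are then ends of single lines. Since Case 2 does not apply, every end of a single line is equal to, or a neighbour of, each of $A$ and $A'$. In particular, $A$ and $A'$ are neighbours. They are also joined by the extra line of $\hat\Ga$, so exactly one line $\ell_0$ of $\Ga$ joins them. There are two possibilities.
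\begin{itemize}
\item The other two lines of $A$ go to one cluster $W$. Then only $A$, $A'$ and $W$ can be ends of single lines. The number of single lines at $W$ is even, and the only candidate is a line to $A'$. So $\ell_0$ is the only single line, and $\Ga_t$ is a ladder.
\item They go to different clusters $W_1$ and $W_2$. These are ends of single lines, so they are also neighbours of $A'$. The lines at $A$ and $A'$ are then the five single lines $AA'$, $AW_1$, $AW_2$, $A'W_1$ and $A'W_2$.
\end{itemize}
In all these graphs, $r_{\ell_0}\ge R$. By (\ref{diam}), the vector $z_0$ of $\ell_0$, oriented from $A$ to $A'$, is within $\eta_2L$ of $X$. Hence $R/4\le|z_0|\le KR$ and $\angle(z_0,\nu)\ge L/(KR)$ on $\cX$.

Suppose that a set $U$ contains $A$ and is disjoint from $A'$, that $r(U)\ge\eta_1R$, and that $\del U$ consists of $\ell_0$ and two lines with vectors $z_1,z_2$. Then $F_U=\pm\ka(z_1)\pm\ka(z_2)\pm\ka(z_0)\pm p$. On $\cX$,
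\[
\|F_U\|\le\ep:=q(\eta_1R)^{-1/2},\qquad
\sqrt\ep\le\eta_1^{-1/4}\,\frac L{C_0R},
\]
by (\ref{big}). For large $C_0$, Lemma \ref{four} implies
\begin{equation}\label{ang}
\angle(z_1,z_2)\ge L/(KR)\quad\text{on }\cX .
\end{equation}

\medskip\noindent
\emph{Case 3: the ladder.} Let $U$ be the cluster of $o$ in $\Ga_R$. It is an initial segment of the chain, and $r(U)\ge R$. The two lines of $\del U$ other than $\ell_0$ join the same two clusters of $\Ga_t$. By (\ref{diam}), $\angle(z_1,z_2)\le K\eta_2L/R$. For small $\eta_2$ this contradicts (\ref{ang}). So this case does not occur.

\medskip\noindent
\emph{Case 4: five single lines.} Among the five lines, the one of smallest scale has an end $W\in\{A,A'\}$, and its scale equals $r(W)$. Since Case 1 does not apply, all five scales exceed $\eta_1R$. So $\|F_A\|\le\ep$ and $\|F_{A'}\|\le\ep$ on $\cX$, and (\ref{ang}) holds for the vectors $z_i$ of the lines from $A$ to $W_i$. Thus $\cX=\cX_1\cup\cX_2$, where $\cX_i$ is the part of $\cX$ on which
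\[
\angle(z_0,z_i)\ge\vartheta:=L/(KR).
\]
By symmetry it is enough to treat $\cX_1$. Let $r'$ be the scale of the line $AW_1$.

Starting from a point of $\cX_1$, translate $A'$ within a ball of radius $\eta_1R/32$, and $W_1$ within a ball of radius $\delta t$, where $\delta$ is a small constant. As variables use $z_0$ and $z_1=\rho u$, with $|u|=1$. The direction $u$ stays in a cap of radius $C\delta t/r'\le C\delta\vartheta$. Moreover,
\[
F_A=\pm\ka(z_0)\pm\ka(u)+k_*
\]
with a constant vector $k_*$. Membership in $\cX_1$ restricts $u$, $z_0$ and $\rho$ in turn.

(i) Let $f(u)=E(\pm\ka(u)+k_*)$. Since $\|F_A\|\le\ep$, the argument of $E$ is within $\ep$ of $\mp\ka(z_0)\in S$ modulo $2\pi\bZ^d$. So $|f(u)|\le K\ep$. At the starting point, $\nabla E$ is therefore parallel to $z_0$ up to $K\ep$, and
\[
|\nabla f|\ge K^{-1}|H(u)z_0|/|z_0|-K\ep\ge\vartheta/K .
\]
For small $\delta$, $\nabla f$ changes on the cap by less than half its length. So $u$ is confined to a set of measure $C(t/r')^{d-2}\ep/\vartheta$.

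(ii) For fixed $u$, the condition $\|F_A\|\le\ep$ confines $z_0$ to boundedly many cones of aperture $C\ep$, hence to a set of measure $C\ep^{d-1}R^d$.

(iii) Fix $u$ and $z_0$ with $\angle(z_0,u)\ge\vartheta$. The line from $A'$ to $W_1$ has the vector $z_1'=\rho u-z_0+e$, where $e$ is constant and $|e|\le\eta_2L$ by (\ref{diam}). As $\rho$ varies, $z_1'$ runs along a straight line whose distance from the origin is at least $|z_0|\sin\vartheta-\eta_2L\ge L/K$. Since $|z_1'|\le CD$, its direction moves monotonically along half of a great circle, with speed at least $cL/D^2$. The only term of $F_{A'}$ that depends on $\rho$ is $\pm\ka(z_1')$. So $\|F_{A'}\|\le\ep$ confines $\rho$ to a set of measure $C\ep D^2/L$.

Multiply the three measures and the Jacobian $\rho^{d-1}\le Cr'^{\,d-1}$, and divide by the volume $ct^dR^d$ of the two balls. Since $r'\le CD$ and $t\ge cL$, Lemma \ref{avg} gives
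\[
\vol\cX_1\le C\,\ep^{d+1}\,D^3R\,L^{-4}\,V .
\]
By (\ref{Pt}), the left side of (\ref{V2}) is at most $Cq^{d+1}R^{3-d}L^{-4}\le Cq^{d+1}L^{-d-1}$.
\end{proof}

\begin{remark}
For $d=2$ the same estimates give $L^{-5/2}$ in (\ref{V2}). This agrees with the threshold $2+h$, $h<\frac12$, found in \cite{FST3} by momentum space methods.
\end{remark}

\subsection{The regularity theorems}

The constants in the following theorems are independent of $\be\ge2$.

\begin{theorem}\label{T1}
Let $d\ge2$, and assume {\rm(H1)} and {\rm(H2)}. For all $n\ge2$ and all multiindices $\alpha$ with $\alpha_0\le2$,
\begin{equation}
\sup_{p_0,p}|\del^\alpha\Si_n(p_0,p)|\le C_{n,\alpha}\,(\log\be)^{n-2}
\begin{cases}1&\text{if }|\alpha|<d\\ \log\be&\text{if }|\alpha|=d\\ \be^{|\alpha|-d}&\text{if }|\alpha|>d.\end{cases}
\end{equation}
\end{theorem}

No filling restriction is needed here. The bounds of \cite{S}, Section 6, cover $|\alpha|\le2$. For $|\alpha|=2$ they are $(\log\be)^n$ in $d=2$ and $(\log\be)^{n-1}$ in $d\ge3$, so Theorem \ref{T1} also saves one logarithm there.

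\begin{theorem}\label{T2}
Let $d\ge3$, and assume {\rm(H1)}, {\rm(H2)} and {\rm(F)}. For all $n\ge2$ and all Matsubara frequencies $p_0$,
\begin{equation}
\bigl\|\Si_n(p_0,\cdot)|_S\bigr\|_{C^{d}(S)}\le C_n(\log\be)^{n-2},\qquad
\bigl\|\Si_n(p_0,\cdot)|_S\bigr\|_{C^{d+1}(S)}\le C_n(\log\be)^{n}.
\end{equation}
In particular, the bound required in regularity condition $(2)$ holds with $k_0=d+1$ to all orders of perturbation theory.
\end{theorem}

In Theorem \ref{T1}, neither the threshold $d$ nor the powers of $\be$ above it can be improved. Three frequency derivatives always cost a power of $\be$, however large $d$ is:

\begin{theorem}\label{T3}
Let $d\ge2$, assume {\rm(H1)}, and let $\hat v=1$. For every integer $m>d$ there is $c>0$ such that for all large $\be$
\begin{equation}
\sup_p|\del_1^m\Si_2(\pi/\be,p)|\ge c\,\be^{m-d},\qquad
\sup_{p_0,p}|\del_0^3\Si_2(p_0,p)|\ge c\,\be .
\end{equation}
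\end{theorem}

Theorems \ref{T1} and \ref{T2} hold for each skeleton graph separately, and they are proven next. Theorem \ref{T3} is proven in Appendix \ref{aB}.

\subsection{The regularity proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\gamma=(\alpha_1,\dots,\alpha_d)$. The spatial derivatives insert $R^{|\gamma|}g(X)$ in $\Si^{r,s}$, where $g(X)=(-iX/R)^\gamma$ is admissible. Since $\alpha_0\le2<d+1$, Proposition \ref{loc} and (\ref{V1}) give
\[
|\del^\alpha\Si^{r,s}|\le C\,R^{|\alpha|-d}(1+D/\be)^{-N}
\le C\,R^{|\alpha|-d}\prod_{l\in T}(1+r_l/\be)^{-N/n}.
\]
There are boundedly many choices for the signs, for $T$, and for the line of $T$ whose scale is $R$. Given the scales on $T$, there are boundedly many choices for the other scales. Take $N$ large. The sum over $R$ is bounded by $C$, $C\log\be$ or $C\be^{|\alpha|-d}$ in the three cases. Each of the other $n-2$ scales on $T$ contributes $C\log\be$.
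\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\theta\mapsto p(\theta)$ be one of finitely many charts of $S$. For $L=2^j\sqrt R$, $j\ge0$, put
\[
\chi_L(\theta,X)=\varphi_{2^j}(X_\perp/\sqrt R),
\]
where $X_\perp$ refers to the normal at $p(\theta)$. These functions sum to one, and at most $C\log(2R)$ of them contribute to $\Si^{r,s}$.

On the support of $\chi_L$, $|X_\perp|\le2L$. So the first derivatives of $p(\theta)\cdot X$ in $\theta$ are $O(L)$, and the higher ones are $O(R)=O(L^2)$. All $\theta$-derivatives of $X_\perp/L$ are $O(R/L)=O(L)$. Each of these expressions is linear in $X$, and its gradient in $X$ is at most $C/L$ times the stated bound. Since $L\ge\sqrt R$, it follows that
\[
\del_\theta^\gamma\bigl(\chi_L\,e^{-ip(\theta)\cdot X}\bigr)=L^{|\gamma|}\,g(X)\,e^{-ip(\theta)\cdot X},
\]
where $g$ is admissible, uniformly in $\theta$ and $L$, and is supported in the support of $\chi_L$.

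Apply Proposition \ref{loc}. For $j\ge1$, $|X_\perp|\ge L/4$ on $\cX(q,g)$, so Proposition \ref{tang} applies with $L/4$ in place of $L$. For $j=0$, use (\ref{V1}) and $R^{-d}=L^{-2d}$. The result is
\[
|\del_\theta^\gamma\,\Si^{r,s}(p_0,p(\theta))|\le C\,(1+D/\be)^{-N}\sum_LL^{|\gamma|-d-1}.
\]
The sum over $L$ is at most $CR^{-1/2}$ if $|\gamma|\le d$, and at most $C\log(2R)$ if $|\gamma|=d+1$. The sum over $R$ then gives $C$ or $C(\log\be)^2$, respectively. The other scales give $C(\log\be)^{n-2}$, as before.
\end{proof}

\section{Conclusion}

For a smooth, symmetric, strictly convex Fermi surface, no skeleton graph is less regular than the second order one, apart from logarithms. The number of derivatives is $d$, and it has two sources. The skeleton condition and the decay of the propagator give $(d+1)/2$. The parity of a cut between the external vertices gives $(d-1)/2$. The symmetry of $S$ is essential in the second step, because it makes the Hessians of parallel lines equal up to sign.

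For $d\ge3$ and under the filling restriction, both regularity conditions of \cite{S} are now verified in perturbation theory for nonspherical Fermi surfaces. I do not know whether $d+1$ is the largest possible number of tangential derivatives.

Two problems remain. First, I have estimated the graphs one at a time and have not controlled the growth of the constants with $n$. A nonperturbative version would have to keep the fermionic determinants intact while using the oscillation. Second, the proofs use more derivatives of $E$ than they return for the selfenergy. So they do not answer the question of \cite{FST3} whether a $C^k$ dispersion relation always has a $C^k$ counterterm, and they do not cover graphs with selfenergy insertions.

\appendix

\section{The propagator in position space}\label{aA}

\begin{proof}[Proof of Lemma \ref{prop}]
Choose $\chi\in C_c^\infty(\bR)$ equal to one near zero. Take its support so small that the level sets $S_\rho=\{E=\rho\}$, for $\rho$ in the support, are symmetric and have positive curvature. Let $h_\rho$ be the support function of $S_\rho$.

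The part of $G$ that contains the factor $1-\chi(E)$, and its $\om$-derivative, are $O((1+|\om|)^{-1}|x|^{-N})$ for all $N$. Interpolate this part with translates of a fixed bump function, multiply it by $e^{-ih(x)}$, and include it in $G_+$.

For the other part I use the method of stationary phase with parameters (\cite{H}, Section 7.7) in the following form. For $|x|\ge1$, and with $dS$ the surface measure,
\[
\int_{S_\rho}\frac{e^{ik\cdot(x+\xi)}}{|\nabla E(k)|}\,\frac{dS(k)}{(2\pi)^d}=\sum_\pm e^{\pm ih_\rho(x)}b_\pm(\rho,x).
\]
The $b_\pm$ are symbols of order $-(d-1)/2$, that is, $|\del_\rho^j\del_x^\gamma b_\pm|\le C|x|^{-(d-1)/2-|\gamma|}$ for all $j$ and $\gamma$. Each constant involves finitely many derivatives of $e^{ik\cdot\xi}$, so it is polynomial in $|\xi|$. For $\xi=0$, up to a symbol of order one less, $b_\pm$ equals $e^{\mp i\pi(d-1)/4}|x|^{-(d-1)/2}$ times a smooth positive function of $\rho$ and $\hat x=x/|x|$.

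This expression has to be integrated against $\chi(\rho)(i\om-\rho)^{-1}$. Since $\del_\om(i\om-\rho)^{-1}=-i\del_\rho(i\om-\rho)^{-1}$, an integration by parts shows that $\del_\om$ only raises the order of the symbol by one. So it is enough to take $j=0$.

Put $\sigma=h_\rho(\hat x)-h(\hat x)$. Then $\del\sigma/\del\rho=1/|\nabla E|>0$, so $\rho=\sigma\,m(\sigma,\hat x)$ with a smooth $m>0$. The contribution to $G_\pm$ is
\begin{equation}\label{form}
\int d\sigma\;e^{\pm i|x|\sigma}f,\qquad f=\frac{\sigma^\mu\,b(\sigma,x)}{(i\om-\sigma m)^{\mu+1}},
\end{equation}
with $\mu=0$ and a symbol $b$ that has compact support in $\sigma$. An $x$-derivative of such an integral is a sum of integrals of the same form, with $\mu\ge0$ and with the order of the symbol lowered by one. For a derivative of the exponential this follows from $\nabla_xe^{\pm i|x|\sigma}=x|x|^{-2}\sigma\del_\sigma e^{\pm i|x|\sigma}$ and an integration by parts. It remains to bound (\ref{form}) by $Cw_N(\om,|x|)$ when $b$ has order zero.

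For $|\om|\ge1$, $|\del_\sigma^Nf|\le C/|\om|$. For $|\om|\le1$, $|\del_\sigma^Nf|\le C(|\sigma|+|\om|)^{-N-1}$. If $|\om||x|\ge1$, then $N$ integrations by parts give the bound. If $|\om||x|<1$, split the integral by an even smooth cutoff at $|\sigma|\approx1/|x|$. The outer part is $O(1)$ after one integration by parts. In the inner part, replace the exponential by one, and $b$ and $m$ by their values at $\sigma=0$. The error is $O(1)$. The even part of the resulting integrand is $O(|\om|/(\om^2+\sigma^2))$, and its integral is bounded.
\end{proof}

For Appendix \ref{aB} I also need a scaling limit. Let $\xi=0$, $s=\pm1$ and $\varpi\ne0$. Put $\om=\varpi/\be$ and $x=\be y$ in (\ref{form}), and rescale $\sigma$ by $1/\be$. After one integration by parts, dominated convergence applies. The limit is a multiple of $\int d\sigma\,e^{is|y|\sigma}(i\varpi-\sigma m(0,\hat y))^{-1}$, and the residue theorem gives
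\begin{equation}\label{lim}
\lim_{\be\to\infty}\be^{\frac{d-1}2}G_s(\varpi/\be,\be y)
=-is\,e^{-is\pi\frac{d-1}4}\,b_0(y)\,e^{-|\varpi||y|/m(0,\hat y)}\,\mathbf 1(s\varpi>0).
\end{equation}
Here $b_0$ is smooth and positive, and the convergence is locally uniform in $y\ne0$.

\section{Lower bounds in second order}\label{aB}

\begin{proof}[Proof of Theorem \ref{T3}]
For $\hat v=1$, the Fourier coefficients of $\Si_2(p_0,\cdot)$ are a fixed nonzero multiple of
\[
J(p_0,x)=\be^{-2}\sum_{\om_1,\om_2}G(\om_1,x)\,G(\om_2,x)\,G(\om_1+\om_2-p_0,x).
\]
Here I used that $G$ is even in $x$. Choose a small closed ball on which $y_1>0$, and on which neither $2\ka(y)$ nor $4\ka(y)$ lies in $2\pi\bZ^d$. Let $\phi\ge0$ be a nonzero smooth function supported in this ball, and put
\[
I_\be=\sum_x\phi(x/\be)\,J(\pi/\be,x)\,\overline{G(\pi/\be,x)} .
\]
Write $\phi(y)=y_1^{m+1}\psi(y)$. Attach $m$ factors $x_1$ to $J$ and one to $\overline G$. The Fourier transform of $x_1G(\pi/\be,x)$ has $L^1$ norm at most $C\int dk\,(\be^{-2}+E(k)^2)^{-1}\le C\be$. That of $\psi(x/\be)$ has bounded $L^1$ norm. Hence
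\begin{equation}\label{up}
|I_\be|\le C\,\be^{-m}\sup_p|\del_1^m\Si_2(\pi/\be,p)| .
\end{equation}

To compute the limit of $\be^dI_\be$, insert (\ref{dec}) for all four propagators and put $\varpi_i=\be\om_i$. By (\ref{sym}), $\be^{(d-1)/2}|G_\pm(\varpi/\be,x)|\le C(1+|\varpi|)^{-1}$ on the support of $\phi(x/\be)$. The product of three such bounds is summable over $\varpi_1$ and $\varpi_2$. So the limit can be taken term by term, with the amplitudes replaced by (\ref{lim}).

Let $s_1,s_2,s_3$ be the signs of the three frequencies in $J$. The corresponding term is a Riemann sum with the oscillating factor $e^{i(s_1+s_2+s_3-1)h(x)}$. If $s_1+s_2+s_3\ne1$, the gradient of the phase is $\pm2\ka$ or $-4\ka$, which stays away from $2\pi\bZ^d$. Such a term tends to zero, by summation by parts as in Proposition \ref{loc}. If $s_1+s_2+s_3=1$, exactly one sign is negative, and the constant phases in (\ref{lim}) multiply to one. All these terms have positive limits, and $(\varpi_1,\varpi_2)=(3\pi,-\pi)$ gives one of them. Thus $\be^dI_\be$ has a positive limit. With (\ref{up}), this proves the first bound.

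For the second bound, average over $p$, which sets $x=0$. By Lemma \ref{prop} for $|\om|\le1$, and directly for $|\om|>1$,
\[
\del_0G(\om,0)=\be\,c_\be\,\mathbf 1(\om=-\pi/\be)+O\bigl((1+|\om|)^{-2}\bigr).
\]
Here $2\pi c_\be=G(\pi/\be,0)-G(-\pi/\be,0)$, and $ic_\be$ tends to the density of states at the Fermi energy, which is positive. Since $J(\cdot,0)$ is a convolution, the three differences in $\del_0^3J(\cdot,0)$ can be put on the three factors, one on each. The product of the three singular terms contributes $\pm\be c_\be^3$ at one value of $p_0$. All other terms are $O(1)$.
\end{proof}

\end{document}
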